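\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The largest families satisfying two intersection conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Frankl and Kupavskii asked how large a family $\F\subset\mathcal{P}(n)$ can be if it satisfies two intersection conditions at once. For every $r\geq3$, every sufficiently large $s$ and every $t$, we determine exactly the limit, as $n\to\infty$, of the largest proportion of $\mathcal{P}(n)$ that an $r$-wise $s$-intersecting, $t$-intersecting family can occupy. In particular, we find the exact value of $t$ at which the two conditions become incompatible in the sense of Frankl and Kupavskii; for $r=3$ it is $(1+2/\sqrt5+o(1))s$. We also determine the largest $r$-wise $t$-intersecting, $(r+1)$-wise $s$-intersecting families for large parameters, apart from two critical values of the ratio $t/s$.
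\end{abstract}

\section{Introduction}

A family $\F\subset\mathcal{P}(n)$ is \emph{$r$-wise $s$-intersecting} if any $r$ of its members, not necessarily distinct, have at least $s$ elements in common. When $r=2$ we drop the words `$r$-wise'. The \emph{weight} of $\F$ is $w(\F)=|\F|/2^n$. For $r\geq3$, let $W_r(s,t,n)$ be the largest weight of a family in $\mathcal{P}(n)$ that is both $r$-wise $s$-intersecting and $t$-intersecting. Adding an unused element to the ground set changes neither the weight nor the conditions, so $W_r(s,t,n)$ increases to a limit $W_r(s,t)$.

For integers $\ell$ and $g$, put
$$\B(\ell,g)=\{A:|[\ell]\setminus A|\leq g\},\qquad b(\ell,g)=w(\B(\ell,g))=2^{-\ell}\sum_{0\leq j\leq g}\binom{\ell}{j}.$$
This family is $r$-wise $(\ell-rg)$-intersecting for every $r$. Given $r$ and $s$, we write
$$\ell_i=s+ri,\qquad \A_i=\B(\ell_i,i),\qquad V_i=w(\A_i),\qquad V=\max_{i\geq0}V_i.$$
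The $\A_i$ are the \emph{Frankl families}. Frankl \cite{F79} conjectured that one of them is always a largest $r$-wise $s$-intersecting family. He proved this when $s\leq r2^r/150$ \cite{F79} and when $s\leq2^r-r-1$ \cite{F19}; see \cite{F91,FW,T} for related results. For $t$-intersecting families, Katona's theorem \cite{Ka} shows that the largest weight tends to $\frac12$ for every fixed $t$.

By the Harris--Kleitman inequality \cite{Kl}, $W_r(s,t)$ is at least half the limiting weight for the $r$-wise condition alone. Frankl and Kupavskii \cite{FK} call the two conditions \emph{incompatible} if equality holds. They proved that this happens for $r=3$, $s=1$ and large $t$, and they made the following conjecture.

\begin{conj}\label{conj:FK}
For each $s$, being $3$-wise $s$-intersecting is incompatible with being $t$-intersecting for all $t$ from some threshold $t_0(s)$ onwards.
\end{conj}

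Banerjee \cite{B} showed that $t_0(1)=3$, and found $W_3(1,3,n)$ for every $n$. Frankl's conjecture and Conjecture \ref{conj:FK} concern the two ends of the range of $t$: in the first the pairwise condition costs nothing, and in the second it costs a factor of two. Our aim is to determine $W_r(s,t)$ over the whole range.

For $i\geq0$, put $i'=\min\{i,\ \ell_i-t-i\}$ and define
$$\F_{i,n}=\Big\{A\in\A_i:|A|\geq\frac{n+t}{2}\Big\}\cup\B(\ell_i,i').$$
This is a subfamily of $\A_i$. It is $t$-intersecting, because each member of $\B(\ell_i,i')$ shares at least $t$ elements of $[\ell_i]$ with each member of $\A_i$. As $n\to\infty$, its weight tends to
$$\Phi_i=\tfrac12\big(b(\ell_i,i)+b(\ell_i,i')\big).$$
Note that $\Phi_i=V_i$ if $t\leq s+(r-2)i$, and that $\Phi_i=V_i/2$ if $t>s+(r-1)i$. We shall prove the following theorem.

\begin{theorem}\label{thm:main}
For every $r\geq3$ there is an $s_0$ such that, for all $s\geq s_0$ and all $t\geq1$,
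$$W_r(s,t)=\max_{i\geq0}\Phi_i.$$
Moreover, a left-compressed family satisfying both conditions can have weight equal to this limit only if it is a Frankl family $\A_i$ with $t\leq s+(r-2)i$.
\end{theorem}

To describe the consequences, we need some constants. For real $x\geq3$, let $\alpha=\alpha_x$ be the root in $(\frac12,1)$ of $2\alpha=1+\alpha^x$, and put
$$\rho=\rho_x=\alpha^x,\qquad q=q_x=\tfrac12\alpha^{x-1},\qquad d=d_x=1-xq.$$

\begin{corollary}\label{cor}
Fix $r\geq3$, take $x=r$, and let $i^*$ be the largest $i$ with $V_i=V$.

(i) For large $s$, being $r$-wise $s$-intersecting is incompatible with being $t$-intersecting if and only if $t\geq s+(r-1)i^*+1$. We have $i^*=(q/d+o(1))s$, so in particular $t_0(s)=(1+2/\sqrt5+o(1))s$.

(ii) If $s\to\infty$ and $t=\big(1+(r-2)q/d\big)s+(z+o(1))\sqrt s$ with $z\geq0$ fixed, then
$$\frac{W_r(s,t)}{V}\to\max\Big\{\frac12,\ \exp\Big(-\frac{d^3z^2}{2(r-2)^2q(1-q)}\Big)\Big\}.$$
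\end{corollary}

Thus the factor of two is lost almost entirely within a window of width $O(\sqrt s)$, although exact incompatibility sets in only much later. The two ends of Theorem \ref{thm:main} are the cases of large $s$ in Frankl's conjecture and in Conjecture \ref{conj:FK}.

Our method also applies when neither condition is pairwise. Suppose that $\F$ is $r$-wise $t$-intersecting and $(r+1)$-wise $s$-intersecting. Let $k=t-s$ and $m=t+rk$, so that $\B(m,k)$ meets both conditions exactly. If the parameters are large and $k/m\leq q_{r+1}-\varepsilon$ or $k/m\geq q_r+\varepsilon$, then the best Frankl family for one condition satisfies the other, and Theorem \ref{thm:main} (with a trivial pairwise condition) solves the problem. In between, both conditions matter.

\begin{theorem}\label{thm:corner}
Let $r\geq3$ and $\varepsilon>0$. Suppose that $m\geq m_0(r,\varepsilon)$ and $q_{r+1}+\varepsilon\leq k/m\leq q_r-\varepsilon$. If $\F$ is $r$-wise $(m-rk)$-intersecting and $(r+1)$-wise $(m-(r+1)k)$-intersecting, then $w(\F)\leq b(m,k)$. The only left-compressed family attaining equality is $\B(m,k)$.
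\end{theorem}

For $r=3$, this is the range in which $t/s$ lies between about $1.118$ and $1.809$. The proofs use compactness and give no explicit value of $s_0$ or $m_0$. In particular, we do not settle small values of $s$.

\section{Determining the approximate structure}

Our starting point is Frankl's random walk method \cite{F87}. We first show that in a heavy family the intersection conditions are decided, for almost all members, in one bounded interval of the ground set (Lemmas \ref{lem:loc1} and \ref{lem:loc2}). An inequality for functions on that interval (Lemma \ref{lem:key}) then forces the family to lie almost entirely inside a single $\B(\ell,g)$ (Lemma \ref{lem:rough}). Section \ref{sec:exact} removes the error term.

Taking up-sets and applying left-compressions preserve all the conditions we consider \cite{F87}, so we work with left-compressed up-sets. We may enlarge the ground set whenever convenient. We call the elements of $[n]\setminus A$ the \emph{holes} of $A$, and write
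$$h_A(\ell)=|[\ell]\setminus A|,\qquad S^r_A(\ell)=\ell-rh_A(\ell).$$
When the subscript is omitted, $A$ is uniformly random. Then $S^r$ is a random walk with steps $1$ and $1-r$, and we refer to $\ell$ as time. The letters $C,c$ denote positive constants depending only on $r$ and, where it appears, $\varepsilon$. Their values may change from line to line.

We record some properties of $\alpha,\rho,q$. We have $q/(1-q)=\rho$ and $2(1-q)=1/\alpha$. Since $1+0.62^3<1.24$, we have $\alpha<0.62$, and hence
\begin{equation}\label{eq:num}
q<0.1922,\qquad xq<0.58,\qquad(\lceil x\rceil+1.1)q<1.
\end{equation}
The function $M(x)=\log(1/\rho_x)$ satisfies $M=-x\log\frac{1+e^{-M}}2$. Differentiating gives $M'/M=1/(xd)\in(0,1)$. So $\rho$, $\alpha$ and $q$ are strictly decreasing in $x$, and, as $(1-y)e^y<1$,
\begin{equation}\label{eq:frac}
\rho_{r+y}^{\,1-y}>\rho_r\qquad(r\geq3,\ 0<y<1).
\end{equation}
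For all $\ell$ and $h$,
\begin{equation}\label{eq:tilt}
\PP(h(\ell)=h)=\alpha^\ell\rho^{-h}\,\PP(\mathrm{Bin}(\ell,q)=h).
\end{equation}
By Stirling's formula the last probability is at most $C/\sqrt\ell$, and it is at least $c/\sqrt\ell$ when $|h-q\ell|\leq1$. Finally, comparing consecutive binomial coefficients gives
\begin{equation}\label{eq:half}
b(m,k-j)\leq2^{-j}b(m,k)\qquad(j\geq0,\ k\leq m/3),
\end{equation}
and, for fixed integers $e$ and $j$,
\begin{equation}\label{eq:ratio}
\frac{b(m+e,k+j)}{b(m,k)}\to\alpha^e\rho^{-j}\qquad(m\to\infty,\ k/m\to q).
\end{equation}

The first lemma is due to Frankl \cite{F87}.

\begin{lemma}\label{lem:frankl}
If $\F$ is an $r$-wise $s$-intersecting left-compressed up-set and $A_1,\dots,A_r\in\F$, then $\sum_jS^r_{A_j}(\ell)\geq rs$ for some $\ell\geq s$.
\end{lemma}

\begin{proof}
Otherwise $\sum_jh_{A_j}(\ell)\geq\ell-s+1$ for all $\ell\leq n$. List the holes of the $r$ sets in non-decreasing order, with multiplicity. For $i\leq n-s+1$, the $i$th hole is at most $i+s-1$; move it to $i+s-1$, and fill all the later holes in the list. The new sets belong to $\F$, and their intersection is $[s-1]$.
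\end{proof}

The next lemma is the central inequality. Its proof assigns each element as a hole to exactly one of several sets, which is loosely analogous to the shortening and removal of generating sets in \cite{AK,B}. Allowing $x$ to be fractional lets us treat two conditions at once. For real $x\geq3$, put $R=\{\lfloor x\rfloor,\lceil x\rceil\}$ and define $\varphi$ on $[0,1]$ by
$$\rho^{\varphi(\delta)}=\frac{1+\rho^\delta}2.$$
This function is increasing and strictly concave, with $\varphi(0)=0$ and $\varphi(1)=1/x$. Hence $\varphi(\delta)\geq\delta/x$, with equality only at $0$ and $1$.

\begin{lemma}\label{lem:key}
Let $I$ be a finite set and let $G:\mathcal{P}(I)\to\mathbb{R}$ satisfy
\begin{equation}\label{eq:lip}
G(X)\leq G(X\setminus\{z\})\leq G(X)+1\qquad(z\in X).
\end{equation}
Suppose that $\sum_{j\leq r}G(X_j)+|X_1\cap\dots\cap X_r|\geq L$ for every $r\in R$ and all $X_1,\dots,X_r\subset I$. For uniformly random $X$ and $z\in I$, define $\delta_z\in[0,1]$ by
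$$\rho^{\delta_z}=\E[\rho^{G(X)}\mid z\notin X]\,\big/\,\E[\rho^{G(X)}\mid z\in X].$$
Then $\alpha^{-L}\,\E\rho^{G(X)}\leq\rho^{\varphi(\delta_z)-\delta_z/x}\leq1$.
\end{lemma}

\begin{proof}
Write $x=r+y$ with $r$ an integer and $0\leq y<1$. For a function $G$, define $e(G)$ by $\rho^{e(G)}=\E\rho^{G(X)}$. We claim that, for any $G_1,\dots,G_{r+1}$ satisfying \eqref{eq:lip}, there are $X_1,\dots,X_{r+1}\subset I$ with
\begin{multline}\label{eq:claim}
\sum_{j\leq r}G_j(X_j)+yG_{r+1}(X_{r+1})+(1-y)\Big|\bigcap_{j\leq r}X_j\Big|+y\Big|\bigcap_{j\leq r+1}X_j\Big|\\
\leq\sum_{j\leq r}e(G_j)+ye(G_{r+1}).
\end{multline}
We use induction on $|I|$, the case $I=\emptyset$ being trivial. Fix $z\in I$, and let $G_j^+$ and $G_j^-$ be the restrictions of $G_j$ to the sets containing and omitting $z$, regarded as functions on $\mathcal{P}(I\setminus\{z\})$. Then $e(G_j^-)=e(G_j^+)+\delta_j$ for some $\delta_j\in[0,1]$, and $e(G_j)=e(G_j^+)+\varphi(\delta_j)$. Put $\delta=\min_{j\leq r}\delta_j$, $\delta'=\delta_{r+1}$ and $E=\sum_{j\leq r}e(G_j^+)+ye(G_{r+1}^+)$.

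Omit $z$ from exactly one $X_j$ and apply the induction hypothesis. If $j\leq r$ and $\delta_j=\delta$, the left side of \eqref{eq:claim} can be made at most $E+\delta$. If $j=r+1$, it can be made at most $E+y\delta'+1-y$. So it suffices to prove
\begin{equation}\label{eq:local}
r\varphi(\delta)+y\varphi(\delta')\geq\min\{\delta,\ 1-y+y\delta'\}.
\end{equation}
If $y=0$ or $\delta'\geq\delta$, this follows from $x\varphi(\delta)\geq\delta$. Otherwise, by monotonicity in $\delta$, we may assume that $\delta'\leq\delta\leq1-y+y\delta'$. This region is the triangle with vertices $(\delta,\delta')=(0,0)$, $(1,1)$ and $(1-y,0)$. The concave function $r\varphi(\delta)+y\varphi(\delta')-\delta$ vanishes at the first two vertices. It is non-negative at the third if and only if $v=\rho^{1-y}$ satisfies $(\frac{1+v}2)^r\leq v$. That holds for all $v\in[\rho_r,1]$, so \eqref{eq:frac} proves \eqref{eq:local} and the claim.

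Now take every $G_j$ equal to $G$, omit the given element $z$ from $X_1$ only, and apply the claim on $I\setminus\{z\}$. The left side of \eqref{eq:claim} is always at least $L$, so $xe(G^+)+\delta_z\geq L$. Thus $e(G)\geq L/x+\varphi(\delta_z)-\delta_z/x$, as required.
\end{proof}

In the next lemma, $\F$, $m$ and $k$ vary along a sequence with $m\to\infty$ and $k/m\to q_x$, the ground set has size at least $2m$, and $u=b(m,k)$. We put $I_L=\{m-L+1,\dots,m+L\}$. A \emph{cylinder} is the family of sets $A$ with prescribed values of $A\cap I_L$ and $k-h_A(m)$. We call $A$ \emph{$L$-good} if $S^r_A(\ell)<m-rk$ whenever $r\in R$ and $|\ell-m|\geq L$.

\begin{lemma}\label{lem:rough}
Suppose that the $\F$ are left-compressed up-sets, that $\theta>0$ is fixed, and that the following hold.

(a) $\F$ is $r$-wise $(m-rk)$-intersecting for each $r\in R$.

(b) For each $L$, the members of $\F$ that are not $L$-good have weight at most $Ce^{-cL}u$.

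(c) $w(\F)\geq(\theta-o(1))u$, and $\F$ has density at most $\theta+o(1)$ in each fixed cylinder.

\noindent Then there are integers $e$ and $j$ with $e=xj$ such that, along a subsequence,
$$w\big(\F\setminus\B(m+e,k+j)\big)=o(u).$$
\end{lemma}

\begin{proof}
Fix $L$ large enough that $\F$ has $L$-good members. For $X\subset I_L$, define the integer $G_L(X)$ by
$$k-G_L(X)=\max_A\ \min_{|\ell-m|\leq L}\big(h_A(\ell)-|(m-L,\ell]\setminus X|\big),$$
where $A$ ranges over the $L$-good members of $\F$. Let $\C_L$ be the family of sets $B$ with $h_B(m-L)\leq k-G_L(B\cap I_L)$. It contains every $L$-good member of $\F$. The function $G_L$ satisfies \eqref{eq:lip}, and it does not increase when a hole of $X$ is moved to the right.

Let $r\in R$ and $X_1,\dots,X_r\subset I_L$, and choose $A_j$ attaining the maximum for $X_j$. Lemma \ref{lem:frankl} gives a time $\ell$ with $\sum_jh_{A_j}(\ell)\leq\ell-m+rk$. As the $A_j$ are $L$-good, $|\ell-m|<L$. Also $\sum_j|(m-L,\ell]\setminus X_j|\geq\ell-m+L-|\bigcap_jX_j|$. Therefore
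$$\sum_jG_L(X_j)+\Big|\bigcap_jX_j\Big|\geq L,$$
and Lemma \ref{lem:key} applies to $G_L$.

An $L$-good member has $S^r_A\geq m-rk$ at some time within $L$ of $m$, but not at time $m-L$. Hence $|G_L|\leq3L$. Translate $m$ to $0$ and pass to a diagonal subsequence, so that each $G_L$ is eventually a fixed function.

Let $\pi$ be the product measure on $\mathcal{P}(\mathbb{Z})$ in which an element is a hole with probability $q$ if it is at most $0$, and with probability $\frac12$ otherwise. If $H$ is an integer-valued function of finitely many coordinates, then \eqref{eq:ratio} gives
\begin{equation}\label{eq:limit}
w\big(\{B:h_B(m)\leq k-H(B)\}\big)=(\E_\pi\rho^H+o(1))u,
\end{equation}
where $H$ is evaluated on the translate of $B$. The family $\C_L$ has this form, with $H_L(X)=G_L(X)-|(-L,0]\setminus X|$. Put $Z_L=\rho^{H_L}$. On $I_L$, the measure $Z_L\pi$ gives $X$ the mass $2^{-2L}\alpha^{-L}\rho^{G_L(X)}$, so $\E_\pi Z_L\leq1$ by Lemma \ref{lem:key}.

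For $L\leq L'$, the family $\C_L\cap\C_{L'}$ contains all $L$-good members of $\F$. By \eqref{eq:half}, it is a union of boundedly many cylinders, up to an arbitrarily small multiple of $u$. So (b), (c) and \eqref{eq:limit} give
$$\E_\pi\min(Z_L,Z_{L'})\geq1-Ce^{-cL}/\theta.$$
Thus $Z_L$ converges in $L^1(\pi)$ to some $Z$ with $\E_\pi Z=1$.

Consider the probability measure $\nu=Z\pi$. For $z\in\mathbb{Z}$, let $y_z$ be the ratio of the $\nu$-probabilities that $z$ is a hole and that it is not. This is the limit, as $L\to\infty$, of the quantity $\rho^{\delta_z}$ attached to $G_L$. Since $\E_\pi Z_L\to1$, Lemma \ref{lem:key} forces $y_z\in\{\rho,1\}$. By \eqref{eq:lip}, each finite-dimensional marginal of $\nu$ satisfies
$$\rho\,\nu(X)\leq\nu(X\setminus\{z\})\leq\nu(X)\qquad(z\in X).$$
As $y_z$ takes one of the two extreme values, we must have $\nu(X\setminus\{z\})=y_z\nu(X)$ throughout. Hence $\nu$ is a product measure in which each hole probability is $q$ or $\frac12$.

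These probabilities are non-decreasing in $z$, by the behaviour of $G_L$ when holes move right. They are not all equal, since $\nu$ is absolutely continuous with respect to $\pi$. So there is an $e$ such that the hole probability is $q$ precisely for $z\leq e$. In the original coordinates, this says that
$$Z=\alpha^{-e}\rho^{\,h(m+e)-h(m)}.$$
Each $Z_L$ takes only integer powers of $\rho$ as values, so $\alpha^e=\rho^j$ for some integer $j$; that is, $e=xj$. In the notation of \eqref{eq:limit}, $Z$ therefore corresponds to $\B(m+e,k+j)$. Consequently
$$w(\F\setminus\B(m+e,k+j))\leq\big(Ce^{-cL}+\E_\pi|Z_L-Z|+o(1)\big)u$$
for every fixed large $L$, and the lemma follows.
\end{proof}

We next verify hypothesis (b) in the setting of Theorem \ref{thm:main}. Here $x=r$, and we write $S=S^r$ and $U=\alpha^s/\sqrt s$. For a step $\xi$ of $S$, we have $\E\gamma^{-\xi}=(1+\gamma^r)/(2\gamma)$. This equals $1$ for $\gamma=\alpha$ and is less than $1$ for $\alpha<\gamma<1$. In particular, $\kappa=\E\alpha^{-\xi/2}<1$.

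For all times $\ell,\ell'\geq s$ and real numbers $a,a'$,
\begin{equation}\label{eq:two}
\PP\big(S(\ell)\geq s+a,\ S(\ell')\geq s+a'\big)\leq CU\alpha^{(a+a')/2}\kappa^{|\ell-\ell'|}.
\end{equation}
Indeed, suppose that $\ell\leq\ell'$. By \eqref{eq:tilt}, $\PP(S(\ell)=v)\leq C\alpha^v/\sqrt s$. Given $S(\ell)=v$, Markov's inequality bounds the probability of the second event by $\alpha^{(s+a'-v)/2}\kappa^{\ell'-\ell}$. Now sum over $v\geq s+a$.

By \eqref{eq:tilt} and the Chernoff bound, we also have
\begin{equation}\label{eq:chernoff}
\PP(S(\ell)\geq s)\leq\alpha^se^{-c\ell}\qquad\text{if }|s-d\ell|\geq\varepsilon\ell.
\end{equation}
Finally, taking $i=\lfloor qs/d\rfloor$ in \eqref{eq:tilt} shows that $V\geq cU$.

\begin{lemma}\label{lem:loc1}
Let $s\to\infty$, and let $\F$ be an $r$-wise $s$-intersecting left-compressed up-set with $w(\F)\geq V/2$. Then there are $m$ and $k$ with $m-rk=s$, $k/m\to q$ and $cU\leq b(m,k)\leq CU$, for which (b) holds.
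\end{lemma}

\begin{proof}
Fix $\sigma>0$ with $\alpha^{-\sigma/2}\kappa<1$. For $A\in\F$, let $m(A)$ be the first time at which $S_A\geq s$; it exists by Lemma \ref{lem:frankl}. Put
$$K(A)=\max_{\ell\geq s}\big(S_A(\ell)-s+\sigma|\ell-m(A)|\big)\geq0.$$
Choose $Y\in\F$ with $K=K(Y)$ minimal, and let $m=m(Y)$. We bound $w(\F)$ using two estimates.

First, every $A\in\F$ has $K(A)\geq K$. Summing \eqref{eq:two} over the time that witnesses this, we get, for each $m'$,
\begin{equation}\label{eq:near}
\PP(A\in\F,\ m(A)=m')\leq CU\alpha^{K/2}.
\end{equation}
Second, apply Lemma \ref{lem:frankl} to $A$ and $r-1$ copies of $Y$. This gives a time $\ell\geq s$ with $S_A(\ell)\geq s+(r-1)(\sigma|\ell-m|-K)$. Summing \eqref{eq:two} over this time, we get, for each $m'$,
\begin{equation}\label{eq:far}
\PP(A\in\F,\ S_A(m')\geq s)\leq CU\alpha^{-rK/2}e^{-c|m'-m|}.
\end{equation}
Use \eqref{eq:near} for $|m'-m|\leq DK$ and \eqref{eq:far} otherwise, where $D$ is a large constant. We obtain
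$$cU\leq w(\F)\leq CU\big((K+1)\alpha^{K/2}+e^{-K}\big),$$
so $K\leq C$. Now \eqref{eq:far} gives (b), with $U$ in place of $u$. This remains true when we move $m$ by less than $r$ to make $k=(m-s)/r$ an integer.

Taking $L$ to be a large constant, we see that some $\ell=m+O(1)$ has $\PP(S(\ell)\geq s)\geq cU$. By \eqref{eq:chernoff}, $s/m\to d$, which means that $k/m\to q$. Then $b(m,k)\geq cU$ by \eqref{eq:ratio}, and $b(m,k)\leq CU$ by \eqref{eq:two}.
\end{proof}

In the setting of Theorem \ref{thm:corner}, write $t=m-rk$ and $s=m-(r+1)k$. By \eqref{eq:num}, $s\geq cm$. Define $x=r+y$ by $q_x=k/m$, so that $y$ lies in a fixed compact subset of $(0,1)$. Put $\gamma_1=\alpha^{1-y}$, $\gamma_2=\alpha^y$ and $u=b(m,k)$.

\begin{lemma}\label{lem:loc2}
There is a $\kappa=\kappa(r,\varepsilon)<1$ such that, for all times $\ell,\ell'\geq s$ and real $a,a'$,
\begin{equation}\label{eq:two2}
\PP\big(S^r(\ell)\geq t+a,\ S^{r+1}(\ell')\geq s+a'\big)\leq Cu\,\gamma_1^a\gamma_2^{a'}\kappa^{|\ell-\ell'|}.
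\end{equation}
Every left-compressed up-set satisfying the hypotheses of Theorem \ref{thm:corner} satisfies (b).
\end{lemma}

\begin{proof}
We have $\alpha_r<\gamma_1<1$ by \eqref{eq:frac}, and $\alpha_{r+1}<\gamma_2<1$ by monotonicity. So $\E\gamma_1^{-\xi}$ for a step $\xi$ of $S^r$, and $\E\gamma_2^{-\xi}$ for a step $\xi$ of $S^{r+1}$, are both at most some $\kappa<1$.

The factor $\alpha^\ell\rho^{-h}$ in \eqref{eq:tilt} equals $\gamma_1^{\ell-rh}\gamma_2^{\ell-(r+1)h}$. In particular $u\geq c\gamma_1^t\gamma_2^s/\sqrt m$. Suppose that $\ell\leq\ell'$. Given $h(\ell)$, Markov's inequality bounds the probability of the second event in \eqref{eq:two2} by $\gamma_2^{\,s+a'-S^{r+1}(\ell)}\kappa^{\ell'-\ell}$. Multiplying by \eqref{eq:tilt} leaves a geometric series in $S^r(\ell)$, whose sum gives \eqref{eq:two2}. The case $\ell>\ell'$ is symmetric.

By Lemma \ref{lem:frankl}, each member $A$ has times $\ell,\ell'\geq s$ with $a=S_A^r(\ell)-t\geq0$ and $a'=S_A^{r+1}(\ell')-s\geq0$. If $A$ is not $L$-good, we may take one of these times at distance at least $L$ from $m$. The walks have bounded steps, and at every time $\ell''$ they satisfy
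$$(r+1)\big(S^r_A(\ell'')-t\big)-r\big(S^{r+1}_A(\ell'')-s\big)=\ell''-m.$$
Hence $|\ell-m|+|\ell'-m|\leq C(a+a'+|\ell-\ell'|)$. Summing \eqref{eq:two2} over the possible $\ell,\ell',a,a'$ gives (b).
\end{proof}

\section{Exact values and uniqueness in Theorems \ref{thm:main} and \ref{thm:corner}}\label{sec:exact}

We now show that, once a family lies almost entirely in $\B(\ell,g)$, its members outside $\B(\ell,g)$ cannot pay for what it loses inside. Bootstrapping of this general kind is familiar from stability theorems such as those in \cite{EKL}. The additional difficulty here is that the family may fill only half of $\B(\ell,g)$.

Write $\beta_j=2^{-\ell}\binom\ell j$, and let $p_j$ be the density of $\F$ among the sets with exactly $j$ holes in $[\ell]$.

\begin{lemma}\label{lem:inside}
Let $\F$ be $t$-intersecting, let $\ell=\ell_g$, and suppose that $\tau=t-(\ell-2g)\geq1$. Then $p_g\leq\frac12$ and $w(\F\cap\A_g)\leq\Phi_g$. If $\tau\geq2$, then
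$$w(\F\cap\A_g)\leq\Phi_g-\tfrac12\beta_g\big(\tfrac12-p_g\big).$$
\end{lemma}

\begin{proof}
If $0\leq j,j'\leq g$ and $j+j'>\ell-t$, then $p_j+p_{j'}\leq1$. To see this, take two random sets that have disjoint sets of $j$ and $j'$ holes in $[\ell]$ and are complementary outside $[\ell]$. They share fewer than $t$ elements.

With $\beta_j=p_j=0$ for $j<0$, we have
$$w(\F\cap\A_g)-\Phi_g\leq\sum_{g-\tau<j\leq g}\beta_j\big(p_j-\tfrac12\big).$$
The map $j\mapsto j'=\ell-t+1-j$ is an involution of the range of summation. If $j\geq j'$ and $j\geq0$, then $p_j\leq\frac12$. So a fixed point contributes at most $0$, and a pair $j>j'$ contributes at most $-(\beta_j-\beta_{j'})(\frac12-p_j)\leq0$. If $\tau\geq2$, then $g$ is paired with a smaller index, and $\beta_{g-1}\leq\beta_g/2$.
\end{proof}

\begin{lemma}\label{lem:deep}
Let $\ell\to\infty$ and $g/\ell\to q_x$. Let $\F$ be a left-compressed up-set that is $r$-wise $(\ell-rg)$-intersecting for each $r\in R$. Define $\eta$ in either of the following ways.

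Case 1: $\eta=1-p_g$.

Case 2: $\F$ is also $(\ell-2g+2)$-intersecting, and $\eta=\frac12-p_g$.

\noindent There are constants $K,\sigma>0$ such that the following holds for large $\ell$. For every integer $j\geq1$ with $\eta\leq0.53^j/200$, there is an interval $T$ such that each $A\in\F\setminus\B(\ell,g)$ has, for each $r\in R$, a time $\ell'\geq\ell-rg$ outside $T$ with
\begin{equation}\label{eq:high}
S^r_A(\ell')\geq\ell-rg+(r-1)\big(j-K+\sigma\operatorname{dist}(\ell',T)\big).
\end{equation}
In Case 2 we also have $\eta>0$.
\end{lemma}

\begin{proof}
Put $j_-=\min\{j,\lfloor1.1g\rfloor\}$, $j_+=\lceil j/2\rceil$, $T=[\ell-j_-,\ell+j_+]$ and $J=(\ell,\ell+j_+]$. Enlarge the ground set so that it contains $J$. Let $\mathcal{E}$ be the family of $g$-subsets of $[\ell-j_-]$. Let $\mathcal{Y}$ be the family of sets whose set of holes in $[\ell]$ belongs to $\mathcal{E}$ and which omit all of $J$.

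By \eqref{eq:num}, $g/(\ell-j_-)<\frac14$ for large $\ell$, so $\mathcal{E}$ has density at least $0.75^j$ among the $g$-subsets of $[\ell]$. Thus the density $\zeta$ of $\mathcal{Y}$ among the sets with $g$ holes in $[\ell]$ satisfies
$$\zeta\geq0.75^j2^{-j_+}\geq0.53^j/2\geq100\eta.$$

We claim that $\F$ has density at least $\frac14$ in $\mathcal{Y}$. This is clear in Case 1. In Case 2, let $f(P)$ be the density of $\F$ among the sets whose holes in $[\ell]$ form the $g$-set $P$. Let $f(P,Q)$ be the corresponding density when the holes in $J$ are also required to form the set $Q$. Taking complements beyond $J$, we see that
\begin{equation}\label{eq:pair}
f(P,Q)+f(P',Q')\leq1\qquad\text{if }P\cap P'=\emptyset\text{ and }|J\setminus(Q\cup Q')|\leq1.
\end{equation}

Let $(P,P')$ be a uniformly random disjoint pair. By \eqref{eq:pair}, $\Delta=1-f(P)-f(P')$ lies in $[0,1]$. Its mean is $2\eta$, so $\operatorname{Var}\Delta\leq2\eta$. The least eigenvalue of the normalised adjacency matrix of the Kneser graph is $-g/(\ell-g)\geq-\frac14$ \cite{L}. Hence $\operatorname{Var}\Delta\geq\frac32\operatorname{Var}f(P)$, and so
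\begin{equation}\label{eq:var}
\operatorname{Var}f(P)\leq2\eta.
\end{equation}

Next put $p(Q)=\E f(P,Q)$ and $D(Q)=1-p(Q)-p(J\setminus Q)$. Then $D\geq0$ and $\sum_QD(Q)=2^{j_++1}\eta$. For $z\in Q$, \eqref{eq:pair} gives $p(Q\setminus\{z\})\leq1-p(J\setminus Q)=p(Q)+D(Q)$. Summing along a chain from $J$ to $\emptyset$, we get $p(\emptyset)-p(J)\leq2^{j_++1}\eta$. Since $\F$ is an up-set, $f(P,J)\leq f(P)\leq f(P,\emptyset)$. Therefore
\begin{equation}\label{eq:drop}
\E|f(P)-f(P,J)|\leq2^{j_++1}\eta.
\end{equation}
By \eqref{eq:var} and \eqref{eq:drop}, the average of $f(P,J)$ over $P\in\mathcal{E}$ is at least
$$\tfrac12-\eta-\sqrt{2\eta/\zeta}-2\eta/\zeta>\tfrac14,$$
which proves the claim.

If $\eta=0$ in Case 2, we may take $j$ so large that $\F$ does not depend on any element beyond $J$. Then $f(P,J)\in\{0,1\}$, whereas \eqref{eq:var} and \eqref{eq:drop} give $f(P,J)=\frac12$. So $\eta>0$ in Case 2.

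Now let $Y$ be uniformly random in $\mathcal{Y}$, let $r\in R$, and write $s_r=\ell-rg$. At the left end of $T$ we have $S^r_Y=s_r-j_-$, and at the right end $S^r_Y\leq s_r-j$. To the right of $T$, the steps are independent with mean $1-r/2\leq-\frac12$. Going left from $T$, the steps are sampled without replacement and have mean $-1+rg/(\ell-j_-)$, which is at most $-c$ by \eqref{eq:num}.

Hoeffding's inequality applies in both directions \cite{H}. It gives constants $K,\sigma>0$ such that the following holds with probability at least $0.9$: for each $r\in R$ and each $\ell'\notin T$, the value $S^r_Y(\ell')$ exceeds its value at the nearer end of $T$ by at most $K-\sigma\operatorname{dist}(\ell',T)$. By the claim, we can fix such a $Y$ in $\F$.

Let $A\in\F\setminus\B(\ell,g)$, so that $S^r_A(\ell)\leq s_r-r$. Lemma \ref{lem:frankl} gives $\ell'\geq s_r$ with
\begin{equation}\label{eq:sum}
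S^r_A(\ell')+(r-1)S^r_Y(\ell')\geq rs_r.
\end{equation}
At $\ell'=\ell$, the left side is at most $rs_r-r$. It cannot increase as $\ell'$ moves away from $\ell$ within $T$. Indeed, to the left $S^r_A$ gains at most $r-1$ per step while $S^r_Y$ loses $1$, and to the right $S^r_A$ gains at most $1$ while $S^r_Y$ loses $r-1$. So $\ell'\notin T$.

If $\ell'$ is to the right of $T$, or if $j_-=j$, then \eqref{eq:sum} gives \eqref{eq:high}. Otherwise $\ell'<\ell-j_-$ and $j_-=\lfloor1.1g\rfloor$. Since $S^r_A(\ell')\leq\ell'$, the left side of \eqref{eq:sum} is then at most $rs_r+r(g-j_-)+(r-1)K$. This is less than $rs_r$ for large $g$, so this case does not arise.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\Phi=\max_i\Phi_i$, and note that $\Phi\geq V/2$. The families $\F_{i,n}$ show that $W_r(s,t)\geq\Phi$. Suppose that the theorem fails for arbitrarily large $s$. Then there is a sequence with $s\to\infty$ of left-compressed up-sets $\F$ that satisfy both conditions and have $w(\F)\geq\Phi$, but are not of the form $\A_i$ with $t\leq s+(r-2)i$. We may assume that $n\geq10s$.

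Take $m$ and $k$ from Lemma \ref{lem:loc1}. We check hypothesis (c) of Lemma \ref{lem:rough}, passing to a subsequence on which $t-(m-2k)$ is either bounded above or tends to infinity.

In the first case, $\A_{k+j}$ is $t$-intersecting for some fixed $j$. Then $\Phi\geq V_{k+j}=(1+o(1))u$ by \eqref{eq:ratio}, so (c) holds with $\theta=1$. In the second case, take two random members of a fixed cylinder that have disjoint sets of holes in $[m-L]$ and are complementary beyond $m+L$. They share $m-2k+O(1)<t$ elements, so $\F$ has density at most $\frac12$ in the cylinder. As $\Phi\geq u/2$, (c) holds with $\theta=\frac12$.

Lemma \ref{lem:rough} now gives $g=k+O(1)$ with $w(\F\setminus\A_g)=o(U)$. Put $\ell=\ell_g$ and $\tau=t-(\ell-2g)$, and pass to a subsequence on which always $\tau\leq0$, always $\tau=1$, or always $\tau\geq2$. By \eqref{eq:half}, $\beta_g\geq V_g/2\geq cU$.

If $\tau=1$, Lemma \ref{lem:inside} gives $w(\F)\leq V_g-\beta_g/2+o(U)$. But $\A_{g+1}$ is $t$-intersecting, so $\Phi\geq V_{g+1}=(1+o(1))V_g$, a contradiction.

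Otherwise put $\eta=1-p_g$ if $\tau\leq0$, and $\eta=\frac12-p_g$ if $\tau\geq2$. Then $w(\F\cap\A_g)\leq\Phi_g-\beta_g\eta/2$; this is immediate for $\tau\leq0$, and is Lemma \ref{lem:inside} for $\tau\geq2$. Hence
\begin{equation}\label{eq:lower}
w(\F\setminus\A_g)\geq c\eta U,
\end{equation}
and in particular $\eta=o(1)$.

On the other hand, \eqref{eq:two} with equal times gives $\PP(S(\ell')\geq s+a)\leq CU\alpha^a$. Summing this over the times in Lemma \ref{lem:deep}, we obtain
$$w(\F\setminus\A_g)\leq CU\alpha^{(r-1)j}\leq CU\cdot0.39^j$$
for every $j\geq1$ with $\eta\leq0.53^j/200$. Take $j$ as large as possible, or let $j\to\infty$ if $\eta=0$. Since $0.39<0.53^{1.4}$, this yields
$$w(\F\setminus\A_g)\leq C\eta^{1.4}U.$$
Together with \eqref{eq:lower} and $\eta=o(1)$, this forces $\eta=0$ and $\F\subset\A_g$ for large $s$. By the last assertion of Lemma \ref{lem:deep}, we have $\tau\leq0$. Then $w(\F)\geq\Phi\geq V_g$, so $\F=\A_g$, contrary to the choice of $\F$.
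\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corner}]
Suppose that there is a sequence with $m\to\infty$ of left-compressed up-sets $\F\neq\B(m,k)$ that satisfy both conditions and have $w(\F)\geq u$. We may assume that $n\geq2m$ and that $k/m\to q_x$, where $x=r+y$ and $0<y<1$. By Lemma \ref{lem:loc2}, Lemma \ref{lem:rough} applies with $\theta=1$.

Thus $w(\F\setminus\B(m+e,k+j))=o(u)$ with $e=xj$. This $\B(m+e,k+j)$ has weight $(1+o(1))u$. So, by \eqref{eq:half}, $\F$ has density $1-o(1)$ among the sets with exactly $k+j$ holes in $[m+e]$.

For $r'\in\{r,r+1\}$, choose $r'$ such sets at random, with disjoint holes in $[m+e]$ and with two of the sets complementary outside $[m+e]$. With positive probability they all lie in $\F$. Their intersection has size $m-r'k+(x-r')j$, so $(x-r')j\geq0$ for both values of $r'$. Hence $j=e=0$.

Put $\ell=m$, $g=k$ and $\eta=1-p_k$. As $w(\F)\geq u$, we have $w(\F\setminus\B(m,k))\geq\eta u/2$, so $\eta=o(1)$. Now apply Lemma \ref{lem:deep} and sum \eqref{eq:two2} over the two times it provides. Since $\gamma_1^{r-1}\gamma_2^r=2k/m<0.39$, we obtain $w(\F\setminus\B(m,k))\leq C\eta^{1.4}u$, exactly as before. So $\eta=0$ and $\F=\B(m,k)$, a contradiction.
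\end{proof}

\section{The threshold for incompatibility}

It remains to deduce Corollary \ref{cor}. We first show that the sequence $V_i$ is unimodal for $s\geq r$. With $\beta_j=2^{-\ell_i}\binom{\ell_i}j$, comparing $\A_i$ with $\A_{i+1}$ gives
\begin{equation}\label{eq:diff}
\frac{V_{i+1}-V_i}{\beta_{i+1}}=2^{-r}-\sum_{j=0}^{r-2}\PP\big(\mathrm{Bin}(r,\tfrac12)\geq j+2\big)\prod_{a=0}^{j}\frac{\max\{i+1-a,0\}}{s+(r-1)i+a}.
\end{equation}
The right side is strictly decreasing in $i$, which proves unimodality.

By \eqref{eq:chernoff} and $V\geq cU$, we have $i^*=(q/d+o(1))s$. For $r=3$ we have $\alpha=(\sqrt5-1)/2$ and $q/d=1/\sqrt5$. At $i=i^*$, the right side of \eqref{eq:diff} is a negative rational number with denominator $O(s^{r-1})$, and $\beta_{i^*+1}\geq V/2$. Therefore
\begin{equation}\label{eq:gap}
V_i\leq(1-cs^{1-r})V\qquad\text{for all }i>i^*.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
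(i) Theorem \ref{thm:main} with $t=1$ shows that the limiting weight for the $r$-wise condition alone is $V$. So the conditions are incompatible if and only if $\Phi_i\leq V/2$ for every $i$. If $t\leq s+(r-1)i^*$, then $\Phi_{i^*}>V/2$.

Suppose that $t>s+(r-1)i^*$. For $i\leq i^*$ we have $\Phi_i=V_i/2$. For $i\geq(1+\frac1{2r})i^*$ we have $\Phi_i\leq V_i=o(V)$, by \eqref{eq:chernoff}. For the remaining $i$ we have $i'<(r-1)(i-i^*)<i/2$. Then \eqref{eq:half} and \eqref{eq:gap} give
$$2\Phi_i\leq(1+2^{-i/2})V_i<V$$
for large $s$.

(ii) Put $i_0=qs/d$. By \eqref{eq:tilt}, \eqref{eq:ratio}, the local limit theorem for the binomial distribution, and unimodality,
$$\frac{V_i}V=\exp\Big(-\frac{d^3(i-i_0)^2}{2q(1-q)s}\Big)+o(1)$$
uniformly in $i$. The least $i$ with $t\leq s+(r-2)i$ is $i_t=i_0+(z/(r-2)+o(1))\sqrt s$. For $i\geq i_t$ we have $\Phi_i=V_i$. For $i\leq i_t-s^{1/4}$ we have $\Phi_i=(\frac12+o(1))V_i$, by \eqref{eq:half}. For the other $i$ we have $\Phi_i\leq V_i\leq V_{i_t}+o(V)$. Thus $\max_i\Phi_i=\max\{V/2,V_{i_t}\}+o(V)$, as required.
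\end{proof}

\section{Concluding remarks and open problems}

When $r=3$ and $s=1$, the limit $W_3(1,t)$ is $\frac12$ for $t=1$, $\frac5{16}$ for $t=2$ \cite{BD}, and $\frac14$ for $t\geq3$ \cite{B}. These values agree with $\max_i\Phi_i$, which suggests that the restriction on $s$ in Theorem \ref{thm:main} is unnecessary.

\begin{conj}
For all $r\geq3$ and $s,t\geq1$, we have $W_r(s,t)=\max_i\Phi_i$.
\end{conj}

The simple threshold in Corollary \ref{cor}(i) does need some restriction on $s$, since it would give $2$ rather than $3$ for $t_0(1)$.

In the cases of Theorem \ref{thm:main} where no Frankl family attains the limit, we have not determined $W_r(s,t,n)$ for finite $n$. The extremal families in \cite{B} include a few very large sets outside $\A_i$, and we expect similar corrections for general $s$ when $r=3$.

Finally, one may combine an $r_1$-wise and an $r_2$-wise condition with $r_1\geq3$ and $r_2\geq r_1+2$. The proof of Theorem \ref{thm:corner} uses the fact that, for consecutive $r_1$ and $r_2$, some $\B(m,k)$ meets both conditions exactly, and this can fail in general. It would be interesting to know whether an intersection of two Frankl families, one for each condition, is always asymptotically optimal when the parameters are large.

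\begin{thebibliography}{99}

\bibitem{AK} R. Ahlswede and L. H. Khachatrian, The complete intersection theorem for systems of finite sets, \emph{European J. Combin.} 18 (1997), 125--136.

\bibitem{B} A. Banerjee, A proof of a Frankl--Kupavskii conjecture on intersecting families, arXiv:2305.05481 (2023).

\bibitem{BD} A. Brace and D. E. Daykin, A finite set covering theorem, \emph{Bull. Austral. Math. Soc.} 5 (1971), 197--202.

\bibitem{EKL} D. Ellis, N. Keller and N. Lifshitz, Stability versions of Erd\H{o}s--Ko--Rado type theorems via isoperimetry, \emph{J. Eur. Math. Soc.} 21 (2019), 3857--3902.

\bibitem{F79} P. Frankl, Families of finite sets satisfying a union condition, \emph{Discrete Math.} 26 (1979), 111--118.

\bibitem{F87} P. Frankl, The shifting technique in extremal set theory, in \emph{Surveys in Combinatorics 1987}, London Math. Soc. Lecture Note Ser. 123, 81--110.

\bibitem{F91} P. Frankl, Multiply-intersecting families, \emph{J. Combin. Theory Ser. B} 53 (1991), 195--234.

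\bibitem{F19} P. Frankl, Some exact results for multiply intersecting families, \emph{J. Combin. Theory Ser. B} 136 (2019), 222--248.

\bibitem{FK} P. Frankl and A. Kupavskii, Incompatible intersection properties, \emph{Combinatorica} 39 (2019), 1255--1266.

\bibitem{FW} P. Frankl and J. Wang, The exact Erd\H{o}s--Ko--Rado theorem for 3-wise $t$-intersecting uniform families, arXiv:2603.07991 (2026).

\bibitem{H} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Ka} G. O. H. Katona, Intersection theorems for systems of finite sets, \emph{Acta Math. Acad. Sci. Hungar.} 15 (1964), 329--337.

\bibitem{Kl} D. J. Kleitman, Families of non-disjoint subsets, \emph{J. Combin. Theory} 1 (1966), 153--155.

\bibitem{L} L. Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

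\bibitem{T} N. Tokushige, Strong stability of 3-wise $t$-intersecting families, arXiv:2304.13466 (2023).

\end{thebibliography}

\end{document}
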